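\documentclass[aps,prd,amssymb,eqsecnum,nofootinbib]{revtex4}
\usepackage{amsmath}
\newcommand{\E}{{\cal E}}
\newcommand{\B}{{\cal B}}
\newcommand{\G}{{\cal G}}
\newcommand{\R}{{\cal R}}
\newcommand{\gen}{{\sf t}}
\newcommand{\dt}{\Delta\tau}
\DeclareMathOperator{\tr}{tr}
\allowdisplaybreaks
\begin{document}

\title{Quasi-local gravitational self-force to fifth order,\\
and its curvature-squared part to all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Anderson, Flanagan and Ottewill expanded, through $O(\dt^3)$, the part of the
gravitational self-force that a particle in a vacuum spacetime receives from
the most recent interval $\dt$ of its proper time. We extend their result in
two directions. First, we show that no order in $\dt$ contains a term linear
in the curvature, and we obtain the quadratic terms at every order in closed
form. Second, we compute the cubic terms at orders $\dt^4$ and $\dt^5$. This
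completes the expansion through $O(\dt^5)$ for any timelike geodesic of any
vacuum spacetime. For a particle momentarily at rest at radius $r$ outside a
Schwarzschild black hole, we sum the series at leading order in the black hole
mass. The sum is elementary, reverses sign near $\dt=r$, and diverges at
$\dt=2r$.
\end{abstract}
\maketitle

\section{Introduction and Summary}

A small body orbiting a massive black hole is pushed off its geodesic by its
own gravitational field. Mino, Sasaki and Tanaka \cite{MST} and Quinn and Wald
\cite{QW} expressed this self-force as an integral of the gradient of the
retarded Green's function over the body's past. In the matched expansion
method, proposed by Poisson and Wiseman, one evaluates the distant past by a
mode sum and the last interval $\dt$ of proper time by a local series
\cite{AW}. The method has been carried through for scalar charges \cite{CDOW}.
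It needs a local series of high order, because the two approximations must
overlap.

For gravity the local piece was computed by Anderson, Flanagan and Ottewill
(AFO) \cite{AFO}, who found the terms of order $\dt^2$ and $\dt^3$ in a
general vacuum spacetime. The need for further terms has been stressed
\cite{thesis}, but to our knowledge none has been published. Ottewill and
Wardell reached $O(\dt^5)$ for a scalar charge \cite{OW}. They also gave
transport equations from which the Hadamard coefficients can be generated to a
fixed order by computer algebra \cite{OWtransport}. The covariant
gravitational tail tabulated by Heffernan, Ottewill and Wardell \cite{HOW}
stops, like that of AFO, at third order in the separation. The gravitational
Green's function is known to first order in a Newtonian potential \cite{PP}
and in plane waves \cite{Harte}. Recent work treats the Regge-Wheeler and
Teukolsky Green's functions in Schwarzschild \cite{AC26}.

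We obtain two results, both for an arbitrary smooth vacuum background.
\begin{itemize}
\item Equations (\ref{Gall}) and (\ref{chiall}) give the coefficient of
\emph{every} power of $\dt$, up to terms of third or higher degree in the
curvature. The five constants of AFO are the first terms of these formulae.
\item Equations (\ref{f4}) and (\ref{f5}) give the \emph{complete}
coefficients of $\dt^4$ and $\dt^5$, including their cubic terms.
\end{itemize}

Our method combines several known ideas. We determine the tail from its values
on the light cone \cite{Friedlander,AC22}, and we write it as nested line
integrals, as is done for propagators in gauge theory \cite{lightcone}.
Summation of all derivatives at second order in the curvature is familiar for
the trace of the heat kernel \cite{heat}, and the use of reciprocity to
shorten the work at odd orders follows Refs.\ \cite{OW,HOW}. Two features make
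the calculation tractable. Terms with the symmetries of a Weyl tensor exert no
force, and at second order the remaining light-cone data couple only opposite
chiralities of the curvature.

Section \ref{s:force} fixes the notation, Sec.\ \ref{s:exp} gives the
expansion, and Sec.\ \ref{s:cases} applies it to Schwarzschild. The
derivations are in Appendices \ref{a:setup}--\ref{a:force}. Our signs are
those of AFO, and Newton's constant and the speed of light equal one.

\section{The Quasi-local Self-Force}
\label{s:force}

\subsection{Definition}

Let a particle of mass $\mu$ follow a geodesic with four-velocity $u$. For
nearby points the Lorenz-gauge retarded Green's function is
$[U\delta(\sigma)-V\theta(-\sigma)]/4\pi$. Take $x'$ on the worldline at
proper time $\tau'$, and put
$\psi_{\alpha\beta}(x)=-2V_{\alpha\beta\alpha'\beta'}u^{\alpha'}u^{\beta'}$.
In a parallel frame with $e_0=u$, the quasi-local force of AFO has only
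spatial components,
\begin{equation}
f_{{\rm QL}\,i}=\mu^2\int_{\tau-\dt}^{\tau}F_i\,d\tau',\qquad
F_i=\G_i-2\partial_\tau\chi_i,\qquad
\G_i=\psi_{00;i}+\tfrac12\psi^a{}_{a;i},\qquad \chi_i=\psi_{i0}.
\label{force}
\end{equation}
We write $t=\tau-\tau'$ and $f_{\rm QL}=\mu^2\sum_nf^{(n)}\dt^n$. If
$\G^{(n)}$ and $\chi^{(n)}$ are the coefficients of $t^n$ at fixed $\tau$, and
a dot denotes $d/d\tau$, then
\begin{equation}
f^{(n)}=\frac1n\left[\G^{(n-1)}-2\dot\chi^{(n-1)}\right]-2\chi^{(n)}.
\label{fn}
\end{equation}
The coefficient $f^{(n)}$ is a polynomial of dimension (length)$^{-n-2}$ in
the Weyl tensor and its derivatives. Cubic terms therefore require $n\ge4$,
and quartic terms require $n\ge6$.

\subsection{Tidal tensors}

Define $\E_{ij}=C_{0i0j}$, $C_{ij0k}=-\epsilon_{ijl}\B_{lk}$ and $Q=\E+i\B$.
Covariant derivatives act on the Weyl tensor before it is projected on the
frame. For $3\times3$ matrices we write
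\begin{equation}
A\cdot B=A_{jk}B_{jk},\qquad (A\times B)_i=\epsilon_{ijk}(AB)_{jk},\qquad
\langle A\rangle_i=i\epsilon_{ijk}A_{jk}.
\end{equation}
With a superscript $(m)$ on a tensor denoting $d^m/d\tau^m$, the quadratic
vectors that we need are
\begin{align}
X^{mn}&=\B^{(m)}\times\E^{(n)},&
\tilde X^{mn}&=(\nabla_a\B)^{(m)}\times(\nabla^a\E)^{(n)},&
Y_i^{mn}&=(\nabla_i\E)^{(m)}\cdot\E^{(n)},\nonumber\\
\tilde Y_i&=\nabla_i\nabla_a\E_{jk}\,\nabla^a\E_{jk},&
\hat Y_i&=\nabla_a\nabla_j\E_{ik}\,\nabla^a\E_{jk},
\end{align}
where $a$ runs over all four frame indices. The vectors $Z^{mn}$, $\tilde Z$
and $\hat Z$ are obtained from the $Y$'s by $\E\to\B$. The cubic vectors are
$N_0=\langle Q^2\bar Q\rangle$ and
\begin{align}
N_1&=\tr(Q^2\nabla Q),&N_2&=Q\tr(Q\nabla Q),&
N_3&=\langle Q^2\dot Q\rangle,\nonumber\\
N_4&=\tr(Q^2\nabla\bar Q),&N_5&=Q\tr(Q\nabla\bar Q),&
N_6&=\langle Q^2\dot{\bar Q}\rangle,\nonumber\\
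N_7&=\tr(Q\bar Q\nabla Q),&N_8&=Q\tr(\bar Q\nabla Q),&
N_9&=\bar Q\tr(Q\nabla Q),\nonumber\\
N_{10}&=\langle\dot QQ\bar Q\rangle,&N_{11}&=\langle Q\dot Q\bar Q\rangle,&
N_{12}&=\langle Q\bar Q\dot Q\rangle.
\end{align}
For example, $(N_2)_i=Q_{ij}\tr(Q\nabla_jQ)$.

\section{Expansion of the self-force}
\label{s:exp}

\subsection{The curvature-squared part to all orders}

Let subscripts $1$ and $2$ denote evaluation at the proper times
$\tau'+\lambda_1t$ and $\tau'+\lambda_2t$. Let $q=\nabla_1^a\nabla_{2a}$
differentiate each of the two factors once, and define
\begin{equation}
G=\min(\lambda_1,\lambda_2)-\lambda_1\lambda_2,\qquad z=\tfrac12t^2Gq,\qquad
h_n=\sum_{r\ge0}\frac{z^r}{r!\,(r+n)!},\qquad \tilde h=\frac{h_0-1}{z}.
\end{equation}
In Appendix \ref{a:quad} we show that, at every order in $t$ and up to terms
of third or higher degree in the curvature,
\begin{align}
\G_i={}&\int_0^1\!\!\int_0^1d\lambda_1d\lambda_2\,\Big\{
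t^2\lambda_1\nabla_{1i}\big[h_1\,\E_1\cdot\E_2
+(2Gh_1+G^2zh_3)(\E_1\cdot\E_2+\B_1\cdot\B_2)\big]\nonumber\\
&\hspace{28mm}+4t\,(Gh_1+G^2zh_3)(\B_1\times\E_2)_i\Big\},\label{Gall}\\
\chi_i={}&\int_0^1\!\!\int_0^1d\lambda_1d\lambda_2\,\Big\{
t^2\big[\theta(\lambda_1-\lambda_2)+G\big]h_1\,(\B_1\times\E_2)_i\nonumber\\
&\hspace{28mm}+t^3(G\tilde h+G^2h_2)(\nabla_j\E_{1ik})\E_{2jk}
+t^3G^2h_2\,(\nabla_j\B_{1ik})\B_{2jk}\Big\}.\label{chiall}
\end{align}
Derivatives act in the order written. In particular, the force has no term
linear in the curvature.

No recursion is needed to extract a coefficient. One expands both factors
about $\tau$ and uses Eq.\ (\ref{fn}) with
\begin{equation}
\int_{\lambda_2<\lambda_1}G^k(1-\lambda_1)^m(1-\lambda_2)^n\,
d\lambda_1d\lambda_2=\frac{k!\,(m+n+k+1)!}{(k+m+1)\,(m+n+2k+2)!}.
\label{beta}
\end{equation}
The first two nonzero coefficients are
\begin{equation}
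f^{(2)}=-X^{00},\qquad
f^{(3)}=\tfrac1{60}\left(9X^{10}+19X^{01}+Y^{00}+Z^{00}\right).
\end{equation}
The Bianchi identity gives $X_i^{10}=Y_i^{00}-\E_{jk}\nabla_j\E_{ik}$ and
$X_i^{01}=Z_i^{00}-\B_{jk}\nabla_j\B_{ik}$. We thus recover all five constants
of AFO, $(c_0,\dots,c_4)=(-1,\frac16,-\frac3{20},\frac13,-\frac{19}{60})$.

\subsection{The complete fourth and fifth orders}

The quadratic parts of the next two coefficients follow in the same way, from
Eq.\ (\ref{Gchin}). Their cubic parts are derived in Appendices \ref{a:cubic}
and \ref{a:force}. The result is
\begin{equation}
f_{\rm QL}=\mu^2\left[f^{(2)}\dt^2+f^{(3)}\dt^3+f^{(4)}\dt^4+f^{(5)}\dt^5
+O(\dt^6)\right],
\end{equation}
where
\begin{align}
f^{(4)}={}&-\frac{26X^{20}+20X^{11}+56X^{02}+4Y^{10}+20Y^{01}+4Z^{10}+5Z^{01}}
{720}-\frac{473}{20160}\tilde X^{00}+\frac{49}{360}\E X^{00},\label{f4}\\
f^{(5)}={}&\frac1{50400}\Big[360X^{30}+342X^{21}+202X^{12}+780X^{03}
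+235\tilde X^{10}+445\tilde X^{01}\nonumber\\
&\hspace{13mm}+60Y^{20}+410Y^{11}+508Y^{02}+60Z^{20}+130Z^{11}+88Z^{02}\Big]
\nonumber\\
&+\frac1{40320}\Big[107\tilde Y+23\tilde Z-124\hat Y-12\hat Z\Big]\nonumber\\
&-\frac1{100800}\,{\rm Re}\Big[945N_1+770N_2+1120N_3+1515N_4-10N_5+4048N_6
\nonumber\\
&\hspace{24mm}-20N_7-70N_8+2060N_9+3200N_{10}+1880N_{11}+250N_{12}\Big].
\label{f5}
\end{align}
All tensors are evaluated at the present position of the particle.

\section{Some special cases}
\label{s:cases}

Consider a radial geodesic outside a Schwarzschild black hole of mass $m$, at
its turning point $r$. Put $\gamma=\sqrt{1-2m/r}$ and let $n$ be the radial
unit vector. Along the geodesic $Q=(m/r^3)(1-3nn^T)$, $\ddot r=-m/r^2$ and
$\nabla_nr=\gamma$. A transverse derivative $\nabla_v$ acts on $Q$ by
$n\mapsto(\gamma v-i\dot r\,n\times v)/r$. In units of $\gamma m^3n/r^{10}$,
the nonzero vectors in Eq.\ (\ref{f5}) are
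\begin{gather}
Y^{20}=-72,\quad Y^{02}=-54,\quad\tilde X^{10}=-18,\quad
\tilde Y=810-360r/m,\quad\hat Y=\tilde Y-36,\nonumber\\
N_1=N_4=N_7=18,\qquad N_2=N_5=N_8=N_9=36.
\label{values}
\end{gather}
Even orders vanish by time reflection, so the coordinate component of the
force is
\begin{equation}
f^r_{\rm QL}=\frac{\mu^2m^2}{r^7}\left(1-\frac{2m}r\right)
\left[-\frac3{10}\dt^3+\frac{1700r-26461m}{11200\,r^3}\dt^5+O(\dt^7)\right].
\end{equation}

This example provides a check at fifth order. The $T_4$ term of our tail
(\ref{what}) is the tail of a scalar field. Its share of $f^{(5)}$ is
$(\tilde Y+\tilde Z-4\tilde X^{10}-4\tilde X^{01})/67200$. With the values
(\ref{values}) this is $-3\gamma m^2(20r-49m)n/(11200r^{10})$, in agreement
with the scalar force in Eq.\ (5.3a) of Ref.\ \cite{OW}.

At leading order in $m$ we can sum the entire series. Cubic terms are
$O(m^3)$, so Eqs.\ (\ref{Gall}) and (\ref{chiall}) suffice. We may evaluate
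them at a fixed point of flat space, with $\B=0$ and
$\E_{ij}=-\partial_i\partial_j(m/r)$. Then
\begin{equation}
q^k(\E\cdot\E)=(\tfrac12\nabla^2)^k\frac{6m^2}{r^6}
=\frac{(2k+4)!\,m^2}{2^{k+2}r^{2k+6}},
\end{equation}
and both $q^k(\E\cdot\nabla_i\E)$ and $q^k(\E_{jl}\nabla_j\E_{il})$ equal half
its gradient. Equations (\ref{fn}) and (\ref{beta}) give
\begin{align}
f^{(2k+3)}=-\frac{(k+3)m^2n}{4^{k+1}r^{2k+7}}\bigg[&\frac{2k+4}{k+1}
+\frac{2k+2}{2k+3}+\frac{k(k+1)(k+2)}{(2k+3)(2k+5)(2k+6)}\nonumber\\
&-4-\frac{4(k+1)(k+2)}{(2k+5)(2k+6)}\bigg].
\end{align}
With $\zeta=\dt/2r$, the $m^2$ part of $f^r_{\rm QL}$ is therefore
$\mu^2m^2\Phi(\zeta)/r^4$, where
\begin{align}
\Phi&=\sum_{k\ge0}\left[\frac{15k+17}4-\frac8{k+1}+\frac{45}{16(2k+3)}
+\frac{33}{16(2k+5)}\right]\zeta^{2k+3}\nonumber\\
&=\frac{\zeta^3(17-2\zeta^2)}{4(1-\zeta^2)^2}+8\zeta\ln(1-\zeta^2)
+\frac{45}{16}({\rm artanh}\,\zeta-\zeta)
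+\frac{33}{16\zeta^2}\Big({\rm artanh}\,\zeta-\zeta-\frac{\zeta^3}3\Big).
\end{align}
The series begins
$-\frac{12}5\zeta^3+\frac{34}7\zeta^5+\frac{68}7\zeta^7+14\zeta^9$. Its radius
of convergence is $\dt=2r$, the light travel time to the hole and back. All
terms after the first are positive, so $\Phi$ changes sign exactly once, at a
value of $\dt$ between $r$ and $1.1r$. Beyond this point the third-order
truncation points in the wrong direction.

\section{Conclusion}

We have obtained the quasi-local gravitational self-force through $O(\dt^5)$
in any vacuum spacetime, and its curvature-squared part at all orders. Neither
result uses a symmetry of the background, so both apply to generic orbits in
Kerr. The second is suited to matching intervals that are comparable to the
scale on which the curvature varies, but short compared with the radius of
curvature. The example above shows that a low-order truncation can fail there.

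Equations (\ref{Gall}) and (\ref{chiall}) are statements about Taylor
coefficients, and we have established convergence only in that example. We
have not computed the cubic and higher terms beyond $O(\dt^5)$. Finally, the
quasi-local force depends on the gauge, and must be combined with a
distant-past contribution in the Lorenz gauge.

\appendix

\section{The tail as a characteristic problem}
\label{a:setup}

\subsection{Equations}

We use Riemann normal coordinates $x$ centered on $x'$, so that $x^2=2\sigma$
and the worldline is $x=tu$. Latin indices refer to a frame $e^a{}_\mu$ that
is parallel along the rays. Let $D=x\cdot\partial$, and let $\Box_0$ be the
flat wave operator. Symmetric tensors form a bundle with connection $A_\mu$
and curvature $\Omega_{ab}=[\nabla_a,\nabla_b]$. The wave operator is
$\Box+P$, with $(P\psi)_{ab}=2C_{acbd}\psi^{cd}$. As matrices, $P$ is
symmetric, while $A$ and $\Omega$ are antisymmetric Lorentz generators. Put
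\begin{equation}
E_a=x^b\Omega_{ba},\qquad M_{ab}=x^c\nabla_a\Omega_{cb},\qquad
\R_{ab}=C_{acbd}x^cx^d .
\end{equation}
The radial gauge and the Jacobi equation give
\begin{equation}
(D+1)A_\mu=e^a{}_\mu E_a=E_\mu,\qquad D(D+1)e=-\R e,\qquad\Delta=1/\det e,
\label{radial}
\end{equation}
where $\Delta$ is the Van Vleck determinant. Conjugation by $\Delta^{1/2}$
turns the wave operator into $L=L_0+P$, where
$L_0=(\partial_\mu+A_\mu)g^{\mu\nu}(\partial_\nu+A_\nu)+W$ and
$W=\Delta^{-1/2}\Box\Delta^{1/2}$.

We use the following standard properties of the Hadamard form
\cite{Friedlander,OWtransport}. The matrix $w=-2\Delta^{-1/2}V$ is smooth and
obeys
\begin{equation}
Lw=0,\qquad(D+1)w\doteq L1,
\label{goursat}
\end{equation}
where $\doteq$ means equality on the cone $x^2=0$. Its Taylor series is that
of
\begin{equation}
w=a_1-\tfrac14x^2a_2+\tfrac1{32}x^4a_3-\cdots,\qquad(D+n)a_n=La_{n-1},\quad
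a_0=1.
\label{dewitt}
\end{equation}
It is reciprocal: exchanging the two points transposes it. Equations
(\ref{goursat}) determine the Taylor series uniquely, because no nonzero
harmonic polynomial is divisible by $x^2$.

We write $w=w^0+w^P$, where $w^0$ and its coefficients $a_n^0$ belong to
$L_0$. In vacuum $\nabla^a\Omega_{ab}=0$. Since $x^a$ is a gradient, it
follows that $\nabla^aE_a=0$. Applying $D+2$ to $L_01$ and using this identity
to eliminate the divergence of $E$, we find
\begin{equation}
(D+1)(D+2)a_1^0=2g^{\mu\nu}E_\mu A_\nu+(\partial_\mu+A_\mu)(A_\nu Dg^{\mu\nu})
-g^{\mu\nu}E_\mu\partial_\nu\ln\det e+(D+2)W .
\label{cone}
\end{equation}
This determines $w^0\doteq a_1^0$ on the cone. For the other part,
$w^P\doteq p=\int_0^1P(\lambda x)\,d\lambda$.

\subsection{Terms that exert no force}

Call a matrix \emph{Weyl-type} if it has the form of $P$, with $C_{abcd}$
replaced by any tensor with the same algebraic symmetries. We write $\equiv$
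for equality modulo such matrices. They are preserved by $\partial$, by
integration along rays, by multiplication by functions, and by commutation
with generators.

For a matrix $w$ put $\psi=w(u\otimes u)$,
$\phi=\psi_{00}+\frac12\psi^a{}_a$ and $\chi_i=\psi_{i0}$. Both $\phi$ and
$\chi$ vanish identically if $w$ is Weyl-type. On the worldline, Eq.\
(\ref{radial}) gives
\begin{equation}
\G_i=(e^{-1})^j{}_i\Big[\partial_j\phi
+2t\chi_k\int_0^1\lambda\,\E_{jk}(\tau'+\lambda t)\,d\lambda\Big].
\label{Gframe}
\end{equation}
At first order in the curvature $\Box_0P=0$ and $L_01=0$, so $w=p$, which is
Weyl-type. Hence $\phi$, $\chi$ and the force are $O(C^2)$. The factor
$\Delta^{1/2}=1+O(C^2)$ relating $w$ to $V$ then affects only quartic terms,
and we omit it.

\subsection{Null factors}

Each term below is multilinear in the self-dual ($+$) and anti-self-dual ($-$)
parts of its curvature factors. The $+$ part has electric part $Q/2$. Modulo
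products of curvatures, its derivatives are totally symmetric spinors
\cite{PR}, and these are spanned by powers of single spinors. It thus suffices
to verify a multilinear identity for factors of the form
\begin{equation}
C_{abcd}=\varphi_{ab}\varphi_{cd},\qquad\nabla_a\to k_a,\qquad
k=\pi\otimes\bar\eta .
\end{equation}
Here the bivector $\varphi$ acts on unprimed spinors by
$\alpha\mapsto\pi\,(\pi\alpha)$, and
$(\alpha\otimes\bar\alpha)\cdot(\beta\otimes\bar\beta)
=(\alpha\beta)(\bar\alpha\bar\beta)$. For a $-$ factor the two kinds of spinor
are exchanged. If $\gen$ is the generator corresponding to $\varphi$ and
$y=\varphi x$, then $E=-y\gen$ and $\R=y\otimes y$.

Let factors $1$ and $2$ be $+$ and factor $3$ be $-$. Define
$\omega_A=k_A\cdot x$, $s=(\pi_1\pi_2)$, $\kappa=(\bar\pi_3\bar\eta_1)$ and
$\xi_A=x\cdot(\pi_A\otimes\bar\pi_3)$. The Schouten identity gives
\begin{gather}
y_1\cdot y_2=\tfrac12s^2x^2,\quad y_A\cdot y_3=-\xi_A^2,\quad
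y_3\cdot k_1=-\kappa\xi_1,\quad y_2\cdot\partial\xi_1=s\xi_2,\quad
k_1\cdot\partial\xi_2=-s\kappa,\nonumber\\
\xi_1\,y_2\cdot k_1=s\xi_2\omega_1+\tfrac12s^2\kappa x^2,\qquad
\xi_1^2\,y_2\cdot k_3-\xi_2^2\,y_1\cdot k_3=s\xi_1\xi_2\omega_3 .
\label{null}
\end{gather}

\section{The tail at second order in the curvature}
\label{a:quad}

In this appendix subscripts $1$ and $2$ mean that the curvature is evaluated
at $\lambda_1x$ and $\lambda_2x$, with explicit factors of $x$ left unscaled.
Single integrals over $0<\lambda<1$ are read in the same way. We write
$\int_\square$ for the unit square and $\int_\triangle$ for its half
$\lambda_2<\lambda_1$, and we set $z=-\frac12x^2Gq$. Define
\begin{equation}
T_2=E_1^+\cdot E_2^-,\qquad T_3=M_1^+\cdot\R_2^-+M_1^-\cdot\R_2^+,\qquad
T_4=\R_1^+\cdot\R_2^- .
\end{equation}
We show that $w\equiv\hat w+O(C^3)$, where
\begin{align}
\hat w={}&-\frac{x^2}4\int_\triangle\Big[h_1P_1P_2
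+2G\tilde h\,(E_1\cdot\nabla P_2+\nabla P_1\cdot E_2)\Big]\nonumber\\
&+2\int_\square\Big[Gh_1T_2+G^2h_2T_3+G^3h_3\,qT_4\Big].
\label{what}
\end{align}
By uniqueness it is enough to verify the two equations (\ref{goursat}).

\subsection{Values on the cone}

To lowest order Eq.\ (\ref{radial}) gives
\begin{equation}
A=\int\lambda E,\qquad Dg^{-1}=2\int\lambda^2\R,\qquad
D(D+1)\ln\det e=-\tr\Big(\int\lambda^2\R\Big)^2 .
\end{equation}
Also $\partial_\mu Dg^{\mu\nu}=0$ and $W=-\frac12\Box_0\ln\det e$. Hence
\begin{align}
(D+3)\big[Dg^{\mu\nu}\,\partial_\mu A_\nu\big]
&=2\R\cdot\!\int\lambda^2M+2M\cdot\!\int\lambda^2\R,\nonumber\\
(D+2)(D+3)(D+4)W&=\Box_0\Big[\R\cdot\!\int\lambda^2\R\Big].
\end{align}
For equal chiralities, $E\cdot E$ and $\R\cdot M$ are divisible by $x^2$ and
$\R\cdot\R$ is divisible by $x^4$, by Eq.\ (\ref{null}). These terms do not
contribute on the cone. For opposite chiralities the explicit dependence of
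$T_n$ on $x$ is $\xi^n$. The gradient of $\xi$ is null and orthogonal to both
$k$'s, so
\begin{equation}
\Box_0T_n=2\lambda_1\lambda_2\,qT_n .
\label{boxT}
\end{equation}
The inverse of $(D+1)\cdots(D+n+1)$ maps $S(x)$ to
$\int_0^1(1-\lambda)^nS(\lambda x)\,d\lambda/n!$. Equation (\ref{cone})
therefore yields
\begin{equation}
w^0\doteq\int_\square\left[2GT_2+G^2T_3+\tfrac13G^3qT_4\right],
\end{equation}
which is the value of $\hat w$ on the cone.

\subsection{The wave equation}

At second order, $Lw=0$ reads
$\Box_0w\equiv-Pp-2A\cdot\partial p$. Equation (\ref{boxT}) also holds for
$T_0=P_1P_2$ and $T_1=E_1\cdot\nabla P_2+\nabla P_1\cdot E_2$. In the second
case the explicit factor is $k_2\cdot\varphi_1x$ or $k_1\cdot\varphi_2x$,
whose gradient is again orthogonal to both $k$'s.

On $T_n$ we have
$D=n+\lambda_1\partial_{\lambda_1}+\lambda_2\partial_{\lambda_2}$. Using
$\Box_0x^{2r}=x^{2r}\Box_0+4rx^{2r-2}(D+r+1)$ and integrating by parts, we
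obtain, for $j=r+n-1\ge1$,
\begin{equation}
\Box_0\Big[x^{2r}\!\int_\triangle G^jT_n\Big]=\int_\triangle\lambda_1\lambda_2
\Big[4rj\,x^{2r-2}G^{j-1}+2x^{2r}G^jq\Big]T_n .
\label{lemma}
\end{equation}
For $j=0$ the first term is replaced by the boundary term
$4rx^{2r-2}\int T_n|_{\lambda_1=1}\,d\lambda_2$. The same identity holds on
the other half of the square.

When $\Box_0$ is applied to $\hat w$, each series telescopes. Those with
$T_2$, $T_3$ and $T_4$ give zero. The $T_0$ series leaves $-Pp$, and the $T_1$
series leaves $-2\int_\triangle\lambda_1\lambda_2T_1\equiv-2A\cdot\partial p$.
This proves the claim.

\subsection{Components}

Put $\Pi=\B_1\times\E_2+\B_2\times\E_1$. To first order in the spatial
coordinates $x^i$, the matrices in $\hat w$ have the components
\begin{equation}
\begin{array}{c|c|c}
&\phi&\chi_i\\ \hline
P_1P_2&4\,\E_1\cdot\E_2&4(\B_1\times\E_2)_i\\
E_2\cdot\nabla P_1&0&2t\,(\nabla_j\E_{1ik})\E_{2jk}\\
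E_1\cdot E_2&2t^2\E_1\cdot\E_2+2tx^i\Pi_i&t^2(\B_1\times\E_2)_i\\
M_1\cdot\R_2&0&t^3(\nabla_j\E_{1ik})\E_{2jk}\\
\R_1\cdot\R_2&\frac12t^4\E_1\cdot\E_2+t^3x^i\Pi_i&0
\end{array}
\end{equation}
The part of mixed chirality is the average of an entry and its image under
$(\E,\B)\to(\B,-\E)$. Inserting these in Eq.\ (\ref{what}), with
$\G_i=\partial_i\phi+O(C^3)$, gives Eqs.\ (\ref{Gall}) and (\ref{chiall}).

For the first few coefficients write
$X[b_0,\dots,b_n]=\sum_kb_kX^{n-k,k}$, and likewise for $\tilde X$, $Y$ and
$Z$. Equation (\ref{beta}) and the Bianchi identity give
\begin{align}
\G^{(1)}={}&\tfrac13X^{00},\qquad
\G^{(2)}=-X[\tfrac16,\tfrac16]+\tfrac7{12}Y^{00}+\tfrac1{12}Z^{00},\nonumber\\
\G^{(3)}={}&X[\tfrac1{20},\tfrac4{45},\tfrac1{20}]-Y[\tfrac15,\tfrac{13}{45}]
-Z[\tfrac1{30},\tfrac7{180}]+\tfrac{59}{5040}\tilde X^{00},\nonumber\\
\G^{(4)}={}&-X[\tfrac1{90},\tfrac1{36},\tfrac1{36},\tfrac1{90}]
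+Y[\tfrac1{20},\tfrac1{10},\tfrac{17}{180}]
+Z[\tfrac1{120},\tfrac1{60},\tfrac1{90}]-\tfrac{59}{10080}\tilde X[1,1]
+\tfrac1{8064}(107\tilde Y+23\tilde Z),\nonumber\\
\chi^{(2)}={}&\tfrac7{12}X^{00},\qquad
\chi^{(3)}=-\tfrac1{360}X[107,137]+\tfrac4{45}Y^{00}+\tfrac1{180}Z^{00},
\nonumber\\
\chi^{(4)}={}&\tfrac1{720}X[71,140,101]-\tfrac2{45}Y[1,1]-\tfrac1{360}Z[1,1]
+\tfrac{19}{1440}\tilde X^{00},\nonumber\\
\chi^{(5)}={}&\tfrac1{10080}\big(-X[246,653,723,372]+Y[134,239,134]+Z[8,15,8]
-\tilde X[56,77]\big)+\tfrac1{20160}(31\hat Y+3\hat Z).
\label{Gchin}
\end{align}

\section{Cubic terms in the tail}
\label{a:cubic}

We now read the derivatives in $\hat w$ as exact covariant derivatives, in the
order written, and put $\delta w\equiv w-\hat w$. We need its parts
$\delta w_4$ and $\delta w_5$ of degree four and five in $x$. From here on,
tensors without an argument are taken at the origin, and a dot means
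$x\cdot\nabla$. Both $w$ and $\hat w$ are reciprocal, so the symmetric part of
$\delta w_5$ is $\frac12\delta\dot w_4$. Only its antisymmetric part has to be
computed. We write that part as $\Lambda_1+\dots+\Lambda_8$.

For a tensor $S$, Eq.\ (\ref{radial}) gives, to the order needed,
\begin{align}
\partial_a[S(\lambda x)]&=\big[\lambda\nabla_a
-\tfrac16\lambda^3\R_{ab}\nabla^b
-(\tfrac12\lambda^2E_a+\tfrac13\lambda^3\dot E_a)\circ\big]S(\lambda x),
\nonumber\\
\Box_0[S(\lambda x)]&=\big[\lambda^2\Box-\lambda^3E^a\circ\nabla_a\big]
S(\lambda x),
\label{rule}
\end{align}
where $\circ$ is the action of a generator on all indices of $S$. With
$H_b=x^aC_{abcd}\Omega^{cd}$, the Ricci and Bianchi identities give
\begin{gather}
\nabla^c\nabla_a\Omega_{cb}=\tfrac12\Box\Omega_{ab},\qquad
x^a\Box\Omega_{ab}=-2[E^a,\Omega_{ab}]-H_b,\nonumber\\
\Box\nabla_aS=\nabla_a\Box S+2\Omega_{ba}\circ\nabla^bS,\qquad
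\Box Q=6Q^2-2\tr Q^2 .
\label{ricci}
\end{gather}

\subsection{Terms containing $P$}

For $w^P$ we use the recursion (\ref{dewitt}). Put $K=\Box P$ and
$\Theta=x^aC_{abcd}\nabla^b\Omega^{cd}$, and let a prime denote a gradient. We
suppress contracted spacetime indices. Thus $EPE=E^aPE_a$, and any ordering of
$E$, $\Omega$ and $P'$ is contracted as $E^a\Omega_{ab}\nabla^bP$. We need
\begin{gather}
\Box_0(EE)=2\Omega\Omega,\quad\Box_0(\dot EE)=3\dot\Omega\Omega,\quad
\Box_0(\R M)=3\Theta,\quad\Box_0(E\R)=3H,\nonumber\\
\Box_0(EE\dot P)=2\Omega\Omega\dot P-2(E\Omega+\Omega E)P',
\label{laplace}
\end{gather}
which hold with the matrix factors in any order. Equations (\ref{cone}) and
(\ref{dewitt}) give, apart from scalars (whose products with $P$ are
Weyl-type),
\begin{align}
a_1^0&=\tfrac1{12}EE+\tfrac1{20}\dot EE+\tfrac1{30}E\dot E+\tfrac1{90}\R M
+\cdots,\nonumber\\
a_2^0&=\tfrac1{12}\Omega\Omega+\tfrac1{20}\dot\Omega\Omega
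+\tfrac1{30}\Omega\dot\Omega+\tfrac1{90}\Theta+\cdots .
\end{align}
Through first degree in $x$, the quadratic part of $a_2-a_2^0$, with its
Weyl-type terms retained, is
\begin{equation}
\hat a_2=\int_\triangle(T_0+2GT_1)+\int\lambda(1-\lambda)K
=\tfrac12P^2+\tfrac16K+\tfrac13\dot PP+\tfrac16P\dot P+\tfrac1{12}\dot K
+\tfrac1{12}\{E,P'\}+\cdots .
\end{equation}
The integral form holds at all degrees modulo Weyl-type terms.

The remainder $\delta a_2$ satisfies
$(D+2)\delta a_2\equiv[2A^\mu\partial_\mu p+(L_01)p+Pa_1^0]_{\rm cubic}$. Here
$A^\mu=\frac12E+\frac13\dot E+\frac18\R E$, and by Eq.\ (\ref{rule}) the
quadratic part of $\partial p$ is
$-\frac1{24}\R P'-\frac16[E,P]-\frac1{12}[\dot E,P]-\frac18[E,\dot P]$. Hence
\begin{align}
\delta a_2\equiv\tfrac1{12}EPE+\tfrac15\big(&\tfrac4{45}\dot EEP
+\tfrac19\dot EPE+\tfrac1{20}E\dot EP+\tfrac1{12}EP\dot E+\tfrac1{20}P\dot EE
+\tfrac1{30}PE\dot E\nonumber\\
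&+\tfrac18E\dot PE+\tfrac1{12}\dot PEE+\tfrac1{18}\R MP+\tfrac1{12}E\R P'\big).
\end{align}
The next equation of the recursion is
\begin{equation}
(D+3)\delta a_3\equiv\Box_0\delta a_2+(P+\dot P)(a_2^0+\hat a_2)
+E\cdot\partial\hat a_2+\rho,
\end{equation}
where $\rho$ is the cubic part of $\Box_0\int_\triangle(T_0+2GT_1)$. Equations
(\ref{rule}) and (\ref{ricci}) give
\begin{align}
\rho\equiv{}&\tfrac14KP+\tfrac1{12}PK+\tfrac15\dot KP+\tfrac1{10}K\dot P
+\tfrac1{15}\dot PK+\tfrac1{20}P\dot K\nonumber\\
&-\tfrac15[E,P']P-\tfrac1{20}P[E,P']-\tfrac1{15}P'[E,P]-\tfrac1{10}[E,P]P'
\nonumber\\
&+\tfrac1{12}\Omega[\Omega,P]+\tfrac2{45}\dot\Omega[\Omega,P]
+\tfrac1{20}\Omega[\dot\Omega,P]+\tfrac1{20}\Omega[\Omega,\dot P]\nonumber\\
&+\tfrac1{20}EK'-\tfrac3{20}[E,\Omega]P'-\tfrac1{10}E[\Omega,P']
-\tfrac1{20}\Omega[E,P']-\tfrac1{20}HP' .
\end{align}
The first two lines come from $T_0$ and the last two from $T_1$. Collecting
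terms with Eq.\ (\ref{laplace}), we find
\begin{equation}
\delta w_4^P\equiv-\frac{x^2}{48}EPE
+\frac{x^4}{384}\big(2P^3+\{P,K\}+\Omega P\Omega\big).
\label{w4P}
\end{equation}
The symmetric terms of degree five add up to $\frac12\delta\dot w_4^P$, as
reciprocity requires. The antisymmetric terms are
\begin{gather}
\Lambda_1=-\frac{x^2}4\Sigma(E)+\frac{x^4}{32}\Sigma(\Omega),\qquad
\Lambda_2=-\frac{x^2}{240}E\R P',\qquad
\Lambda_3=\Big(\frac{x^4\Theta}{2880}-\frac{x^2\R M}{360}\Big)P,\nonumber\\
\Lambda_4=\frac{x^4}{960}EK',\qquad
\Lambda_5=\frac{x^4}{3840}\big(5[\dot P,P^2]+2[\dot P,K]+[\dot K,P]\big),
\nonumber\\
\Lambda_6=\frac{x^4}{1920}\big(2\{\{E,P'\},P\}+EPP'+P'PE\big),\qquad
\Lambda_7=-\frac{x^4}{1920}\,{\rm Alt}(E,\Omega,P').
\end{gather}
Here Alt is the signed sum over the six orderings, and
\begin{equation}
\Sigma(E)=\tfrac1{180}(\dot EEP-PE\dot E)+\tfrac1{360}(\dot EPE-EP\dot E)
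+\tfrac1{120}[\dot P,EE].
\end{equation}

\subsection{Terms without $P$: the wave equation}

Let $\hat w^0$ be the second line of Eq.\ (\ref{what}). It begins
$\frac16T_2+\frac1{12}\dot T_2+\frac1{90}T_3$. To the order needed,
$\Box_0\delta w_n^0=-R_{n-2}$, where $R_j$ is the part of $L_0\hat w^0$ of
degree $j$.

When we apply $\Box_0$ using Eq.\ (\ref{rule}), there are cross terms in which
a covariant derivative is contracted with $\partial\xi$. They involve either
the divergence of the Weyl spinor $\Psi$ or
$\nabla^A{}_{(A'}\nabla_{B')B}\Psi_{ACDE}$. Both vanish, the second because
the commutator $\Box_{A'B'}$ annihilates $\Psi$. The terms left over from the
telescoping (\ref{lemma}) are then produced by $\lambda^2{\cal N}$ acting on
each factor in turn. Here ${\cal N}=\Box-E^a\circ\partial_a$, and $\partial$
acts on the explicit $x$'s of $T_n$. We have
$\int_\square2G\lambda_1^2=\frac1{20}$ and
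$\int_\square G^2\lambda_1^2=\frac1{315}$. With
${\cal U}=\frac13\R^{ab}\partial_a\partial_b+E\cdot\partial$, it follows that
\begin{equation}
R_2=(\tfrac1{20}{\cal N}+\tfrac16{\cal U})T_2,\qquad
R_3=(\tfrac1{315}{\cal N}+\tfrac1{90}{\cal U})T_3
+\tfrac19\dot E\cdot\partial T_2+\tfrac1{12}E\cdot\partial\dot T_2,
\end{equation}
where symmetric matrices are dropped from $R_3$.

Three factors of equal chirality give no source. They also give no data on the
cone, since all $y_A\cdot y_B$ are then divisible by $x^2$. We therefore take
the null factors $1,2,3$ of Appendix \ref{a:setup}; the remaining case is the
complex conjugate. Write $\gen_{21}=[\gen_2,\gen_1]$ and
$\gen_{123}=\frac12\{\gen_1,\gen_2\}\gen_3$. The generator $\gen_2$ sends
$\pi_1$ to $-s\pi_2$. By Eq.\ (\ref{ricci}), $\Box$ replaces $\pi^4$ by
$-12s^2\,{\rm Sym}(\pi_1^2\pi_2^2)$. Starting from
$T_2=-\xi_1^2\gen_1\gen_3$ and adding the terms with $1\leftrightarrow2$, we
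get
\begin{equation}
R_2=\Big[\tfrac4{45}s^2(\xi_2^2\gen_1+\xi_1^2\gen_2)
-\tfrac1{15}s\xi_1\xi_2\gen_{21}\Big]\gen_3 .
\end{equation}

At the next degree, suppose first that factor $1$ is the differentiated one.
Then $T_3=-\kappa\xi_1^3\gen_1$. In terms of
${\sf a}=\kappa s^2\xi_1\xi_2^2\gen_1$,
${\sf b}=\kappa s\xi_1^2\xi_2\gen_{21}$ and
${\sf c}=\kappa s^2\xi_1^3\gen_2$, we have
${\cal N}T_3=12{\sf a}-9{\sf b}+2{\sf c}$ and
${\cal U}T_3=-2{\sf a}+\frac32{\sf b}$. Thus
\begin{equation}
R_3^{(1)}=\tfrac1{63}{\sf a}-\tfrac1{84}{\sf b}+\tfrac2{315}{\sf c}
+\big(\tfrac1{36}s\xi_1\xi_2\omega_1+\tfrac1{24}x^2s^2\kappa\xi_1\big)\gen_{123}.
\end{equation}
If factor $3$ is differentiated, then $T_3=\xi_2^2(y_2\cdot k_3)\gen_3$. With
${\sf d}=s^2\xi_1^2(y_2\cdot k_3)\gen_3+(1\leftrightarrow2)$ we have
${\cal N}T_3=-12{\sf d}$ and ${\cal U}T_3=2{\sf d}$. Thus
\begin{equation}
R_3^{(3)}=\xi_1^2(y_2\cdot k_3)\big(\tfrac1{12}\gen_{123}
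-\tfrac1{63}s^2\gen_3\big)+(1\leftrightarrow2).
\end{equation}

Terms with no generator have no source at either degree. Such a term in
$\delta w_4^0$ would be harmonic, and hence a multiple of
$s^2\xi_1^2\xi_2^2$. Reciprocity would then require the same multiple of
$\frac12\omega_1s^2\xi_1^2\xi_2^2$ in $\delta w_5^0$, and this is not
harmonic. These terms are therefore absent.

\subsection{Terms without $P$: values on the cone}

Let factor $A$ carry $n_A$ dots. Put $\varpi=\prod\omega_A^{n_A}$,
$d_A=2+n_A$, $d=d_2+d_3$, $\epsilon_A=1/[d_A(d_A+1)]$ and
$\epsilon=1/[d(d+1)]$. With $\varpi$ suppressed, the relevant terms in the
solution of Eq.\ (\ref{radial}) are
\begin{gather}
A=-\Big[\frac1{d_1}-\frac{\epsilon_3\R_3}{d_1+d_3}\Big]y_1\gen_1,\qquad
\ln\det e=-\ell\xi_2^4,\qquad\ell=\frac{2\epsilon}{(d_2+1)(d_3+1)},\nonumber\\
g^{-1}=1+2\epsilon_2\R_2+2\epsilon_3\R_3+\alpha\{\R_2,\R_3\},\qquad
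\alpha=3\epsilon_2\epsilon_3-\epsilon(\epsilon_2+\epsilon_3).
\end{gather}
Put $\beta=2\epsilon_3/[(d_2+1)(d_1+d_3)]-\alpha d/d_1$. On the cone, the
cubic coefficient of $\gen_1$ on the right side of Eq.\ (\ref{cone}) is
\begin{equation}
\sum_\varpi\Big[\beta\,y_2\cdot\partial(\xi_1^2\xi_2^2\varpi)
-\ell\,y_1\cdot\partial(\xi_2^4\varpi)
+\frac{4s\xi_1\xi_2^3\varpi}{d_2(d_3+1)(d_1+d_2)}\Big]
+\xi_1^2\xi_2^2\,y_2\cdot\Big(\frac{k_1}{45}+\frac{k_3}{36}\Big).
\label{onegen}
\end{equation}
The last two terms are the corrections (\ref{rule}) to the divergence of the
quadratic vector $2\int\lambda^2\R\int\lambda E$. For
$\varpi=1,\omega_1,\omega_2,\omega_3$ we have
$\beta=-\frac{19}{180},-\frac1{15},-\frac1{16},-\frac{13}{180}$ and
$\ell=\frac1{90},\frac1{90},\frac1{180},\frac1{180}$. By Eq.\ (\ref{null}),
the expression (\ref{onegen}) reduces to
\begin{equation}
\tfrac1{120}s\xi_1\xi_2^3(\omega_3-\omega_2)
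-\tfrac1{20}\xi_1^2\xi_2^2\,y_2\cdot k_3 .
\end{equation}
The terms with two generators are symmetric if $n_3=1$. For $n_3=0$ they are
\begin{equation}
\xi_1^2\xi_2^2\varpi\Big\{\Big[\frac2{3d_1d_2}+\frac1{3d_2}
-\frac1{3(d_2+2)}\Big]\gen_1\gen_2-\frac{2\gen_{21}}{3d_2(d_1+d_2)}\Big\}
+(1\leftrightarrow2).
\end{equation}
We divide by $(D+1)(D+2)$, which is $30$ at degree four and $42$ at degree
five. The required values on the cone are
\begin{gather}
v_4=\tfrac1{120}\xi_1^2\xi_2^2\{\gen_1,\gen_2\},\qquad
v_5^{(1)}=\omega_1\big(\tfrac1{5040}s\xi_1^3\xi_2\gen_2
-\tfrac1{1008}\xi_1^2\xi_2^2\gen_{21}\big),\nonumber\\
v_5^{(3)}=\big(\tfrac1{5040}s\xi_1\xi_2^3\omega_3
-\tfrac1{840}\xi_1^2\xi_2^2\,y_2\cdot k_3\big)\gen_1+(1\leftrightarrow2).
\end{gather}
For $n=4,5$, the polynomial with value $v_n$ on the cone and d'Alembertian
$-R_{n-2}$ is
\begin{equation}
v_n-\Big[\frac{x^2}{4n}-\frac{x^4\Box_0}{32n(n-1)}\Big](R_{n-2}+\Box_0v_n).
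\end{equation}
We conclude that $\delta w_4^0=v_4-\frac1{16}x^2R_2$ and
\begin{equation}
\Lambda_8=v_5^{(1)}+v_5^{(3)}
-\frac{x^2}{20}\Big(\frac{\sf a}{63}-\frac{\sf b}{126}+\frac{\sf c}{168}
+R_3^{(3)}\Big)
-\frac{x^2}{720}\big(s\xi_1\xi_2\omega_1+x^2s^2\kappa\xi_1\big)\gen_{123}.
\end{equation}

\section{Cubic terms in the force}
\label{a:force}

We display the terms of type $QQQ$ and $QQ\bar Q$. Their complex conjugates
are to be added. Write the cubic part of $F$ as $t^3F_3+t^4F_4$, with
coefficients at $\tau'$. It contributes $F_3/4$ to $f^{(4)}$ and
$(F_4-\dot F_3)/5$ to $f^{(5)}$.

\subsection{Matrix elements}

Trace-free symmetric tensors form the $(1,1)$ representation of the Lorentz
group. We identify them with $3\times3$ matrices $\psi$, so that
$u\otimes u+g/4$ is the unit matrix. Then $\phi=\frac14\tr\psi$ and
$\chi=-\frac14\langle\psi\rangle$. Let $(J_k)_{lm}=-i\epsilon_{klm}$, so that
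$\langle\psi\rangle_k=\tr(J_k\psi)$. At $x=u$ the $+$ operators multiply from
the left, by
\begin{equation}
P^+=-2Q,\qquad E_k^+=-Q_{kl}J_l .
\end{equation}
The $-$ operators multiply from the right, by the same matrices with
$Q\to\bar Q$. Also $\Omega^\pm_{jk}=\pm i\epsilon_{jkl}E_l^\pm$. It follows
that $\Omega\Omega=-4EE$ and $\Theta=-4\R M$ for equal chiralities, and that
$\Omega\Omega$ and $\Theta$ vanish for opposite ones. All products reduce to
the $N$'s by the identities
\begin{gather}
S_{kl}J_kJ_l=\tr S-S^T,\qquad S_{kl}J_kAJ_l=\{S,A\}^T-A\tr S-\tr(SA),
\nonumber\\
A_{kl}J_l=-\{A,J_k\},\qquad\nabla_jQ_{ik}=\nabla_iQ_{jk}+(J_i\dot Q)_{jk},
\end{gather}
where $S$ is arbitrary and $A$ is symmetric and trace-free. For null factors
we have $Q=2y_Ay_A^T$ ($A=1,2$), $\bar Q=2y_3y_3^T$ and
$s\xi_1\xi_2=-iy_1\cdot(y_2\times y_3)$. The generators act as $2y_A\cdot J$,
so that
\begin{equation}
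\chi[\gen_A]=-y_A,\quad\chi[\gen_{21}]=2iy_1\times y_2,\quad
\chi[\gen_{123}]=-2(y_1\cdot y_2)y_3-(y_2\cdot y_3)y_1-(y_1\cdot y_3)y_2 .
\end{equation}

As an example, take the $QQQ$ part of $\Lambda_6$. The products $EP'P$, $P'EP$
and $EPP'$ have $\chi=N_2+N_3-N_1$, $N_1$ and $-N_3$ respectively, and so do
their reverses. Hence $\chi=(4N_2+2N_3)/1920$. The upper part of Table
\ref{tab} lists $\chi$ at $x=u$ for all eight terms.

\subsection{Contribution of $\delta w_4$}

Applied to the unit matrix at $x=u$, $\delta w_4^P+\delta w_4^0$ gives, modulo
symmetric trace-free matrices,
\begin{equation}
\tfrac5{48}Q^3+\tfrac1{48}Q^2\bar Q
+\big(\tfrac1{24}+\tfrac7{720}\big)\big[\tr(Q^2\bar Q)-\bar QQ^2\big]
+\tfrac1{240}\big[\tr(Q^2\bar Q)-Q\bar QQ\big].
\end{equation}
The coefficients $\frac7{720}$ and $\frac1{240}$ come from $R_2$ and $v_4$,
and the others from Eq.\ (\ref{w4P}). Thus
\begin{equation}
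\phi_4=\tfrac5{192}\tr Q^3+\tfrac{19}{576}\tr(Q^2\bar Q),\qquad
\chi_4=-\tfrac{13}{720}N_0 .
\end{equation}
Now boost $u$ and $x$ together by a small velocity $b$. This changes $\phi_4$
by $b\cdot(\partial\phi_4+4\chi_4)$. It leaves $\tr Q^3$ fixed and changes
$\tr(Q^2\bar Q)$ by $-4b\cdot N_0$. Hence
$\partial\phi_4=-\frac{43}{720}N_0$. The contribution to $F_3$ is
$\partial\phi_4-8\chi_4=\frac{61}{720}N_0$. The symmetric part
$\frac12\delta\dot w_4$ of $\delta w_5$ contributes
\begin{equation}
\tfrac12\nabla\phi_4+\tfrac12\partial\dot\phi_4-5\dot\chi_4
=\tfrac12\nabla\phi_4+\tfrac{29}{480}\dot N_0
\label{sym}
\end{equation}
to $F_4$, where $\dot N_0=N_6+N_{10}+N_{11}$.

\subsection{Contribution of $\hat w$}

For $\hat w$, Eq.\ (\ref{chiall}) is exact, but Eq.\ (\ref{Gall}) omits three
cubic terms. Two come from the frame and the connection in Eq.\
(\ref{Gframe}):
\begin{align}
I_1&=\big(\tfrac16t^2\E+\tfrac1{12}t^3\dot\E\big)
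\big[t\G^{(1)}+t^2(\G^{(2)}+\dot\G^{(1)})\big],\nonumber\\
I_2&=\big(t\E+\tfrac23t^2\dot\E\big)
\big[t^2\chi^{(2)}+t^3(\chi^{(3)}+\dot\chi^{(2)})\big].
\end{align}
Here dots are again proper-time derivatives. The third comes from applying
Eq.\ (\ref{rule}) to the factors in $\phi$:
\begin{align}
I_{3i}&=t^2\int_\square\tr\Big\{\big[\tfrac14Q_2+(\tfrac14+G)\bar Q_2\big]
\delta_iQ_1\Big\},\nonumber\\
\delta_iQ_1&=-\tfrac16\lambda_1^3t^2\E_{ij}\nabla_jQ
+\big(\tfrac12\lambda_1^2tQ_{ij}+\tfrac13\lambda_1^3t^2\dot Q_{ij}\big)[J_j,Q_1],
\end{align}
with $Q_{1,2}=Q+\lambda_{1,2}t\dot Q$.

Since $N_0+\bar N_0=4\E X^{00}$, the $t^3$ coefficients of $I_1$, $I_2$ and
$I_3$ are $\frac1{72}N_0$, $\frac7{48}N_0$ and $-\frac{13}{120}N_0$. Adding
$\frac{61}{720}N_0$ gives $F_3=\frac{49}{360}N_0$, which yields the last term
of Eq.\ (\ref{f4}). The $t^4$ coefficients are in the lower part of Table
\ref{tab}. Dividing its last row by five and adding the complex conjugate
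gives the cubic part of Eq.\ (\ref{f5}).

\begin{table}[h]
\caption{Coefficients of $N_1,\dots,N_{12}$, in units of $1/40320$. The upper
part gives $\chi$ at $x=u$ for the antisymmetric terms of $\delta w_5$. The
lower part gives the contributions to $F_4-\dot F_3$.}
\label{tab}
\footnotesize
$\begin{array}{l|rrrrrrrrrrrr}\hline\hline
&N_1&N_2&N_3&N_4&N_5&N_6&N_7&N_8&N_9&N_{10}&N_{11}&N_{12}\\ \hline
\Lambda_1&0&0&56&0&0&-14&0&0&0&105&-63&252\\
\Lambda_2&42&0&-42&42&0&42&84&0&0&42&0&-42\\
\Lambda_3&0&14&14&0&28&-28&0&28&14&-14&-14&28\\
\Lambda_4&126&42&0&0&0&0&126&126&-84&126&-126&126\\
\Lambda_5&0&0&168&0&0&0&0&0&0&210&-210&0\\
\Lambda_6&0&84&42&105&0&105&-105&-105&315&-210&210&-105\\
\Lambda_7&84&0&-84&21&0&21&0&0&0&0&0&0\\
\Lambda_8&0&0&0&50&48&24&26&21&24&5&-1&18\\ \hline
-10\times\text{sum}&-2520&-1400&-1540&-2180&-760&-1500&-1310&-700&-2690&-2640
&2040&-2770\\
\text{Eq.\ (\ref{sym})}&1575&0&0&665&0&2436&1330&0&0&2436&2436&0\\
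I_1&0&420&0&0&560&280&0&560&420&280&280&0\\
I_2&0&420&-420&0&476&2464&0&476&420&4340&2044&1456\\
I_3&0&-210&840&0&-266&-2240&0&-266&-210&-2128&-3192&1064\\
-\dot F_3&0&0&0&0&0&-5488&0&0&0&-5488&-5488&0\\ \hline
F_4-\dot F_3&-945&-770&-1120&-1515&10&-4048&20&70&-2060&-3200&-1880&-250\\
\hline\hline
\end{array}$
\end{table}

\end{document}
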